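\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Pr{{\mathbb P}}
\def\J{{\mathcal J}}
\def\Crit{{\mathcal Cr}}
\def\oh{\overline h}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lifting Conformal Measures]{Lifting Conformal Measures for Rational Maps and Endomorphisms of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Todd showed that a conformal measure on a dendrite Julia set is liftable, and hence equivalent to an invariant probability measure, exactly when the lower Lyapunov exponent is positive on a set of positive measure. We prove this for every rational map, with the upper exponent, and extend it to every holomorphic endomorphism of $\Pr^k$ of degree $d\ge2$. A conformal measure has an absolutely continuous invariant probability measure of entropy greater than $(k-1)\log d$ if and only if the upper growth rate of its Jacobian exceeds $(k-1)\log d$ on a set of positive measure. The threshold is optimal, already for volume. Positivity of all Lyapunov exponents cannot replace it: for $k\ge4$ we construct a conformal measure with positive exponents almost everywhere and no absolutely continuous invariant probability measure.
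\end{abstract}

\maketitle

\section{Introduction}

Every rational map has a conformal measure on its Julia set \cite{Su}, and one would like to know when there is an absolutely continuous invariant probability measure (an \emph{acip}). Such measures have been constructed under expansion conditions such as summability along the critical orbits \cite{GS} or the Topological Collet--Eckmann condition \cite{PRL}. Given an invariant measure with positive Lyapunov exponent, Ledrappier \cite{Le} and Dobbs \cite{Do} characterise its absolute continuity by an entropy formula. Less is known for endomorphisms of $\Pr^k$. Equilibrium states for H\"older potentials of small oscillation are constructed in \cite{UZ,BiD}, and Bianchi and He \cite{BH} study measures with Jacobian $|\Jac f|^\delta$, which are the conformal measures in this setting.

A different kind of criterion uses only the growth of derivatives along typical orbits. Using Markov extensions, Keller \cite{K1,K2} proved that an S--unimodal map has an acip if and only if its upper Lyapunov exponent is positive on a set of positive Lebesgue measure. For other smooth maps, see \cite{ABV,Pi,De}. Bruin and Todd \cite[Theorem 4]{BT} treated polynomials whose Julia set is a dendrite, and conformal measures with no mass on precritical points. They showed that such a measure lifts to the Markov extension if and only if the \emph{lower} exponent is positive on a set of positive measure, and that it is then equivalent to an acip. For general rational maps, points with positive upper exponent are studied in \cite{GPR,LPS}. The proof in \cite{BT} depends on external rays and on the Koebe Lemma, and its authors single out this theorem as the harder one to extend to higher dimensions.

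We give such an extension. Let $f$ be any holomorphic endomorphism of $\Pr^k$ of degree $d\ge2$. Let $m$ be a probability measure with Jacobian $W=e^\varphi|\Jac f|^\delta$, where $\varphi$ is H\"older and $\delta>0$. Our main result, Theorem~\ref{thm:main}, says that
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log W(f^j(x))>(k-1)\log d
\]
on a set of positive $m$--measure if and only if $m$ has an acip of entropy greater than $(k-1)\log d$. The acip is then ergodic, is equivalent to $m$, and has only positive exponents. For $k=1$ and $\varphi=0$ this is the theorem of Bruin and Todd for all rational maps and all conformal measures, with the upper exponent in place of the lower one. In that case it even suffices that, for some $\lambda>0$, the measure of $\{|Df^n|\ge e^{\lambda n}\}$ does not decay exponentially (Corollary~\ref{cor:rational}).

We also show that three natural strengthenings are false.
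\begin{itemize}
\item The threshold cannot be lowered, even for volume (Proposition~\ref{prop:sharp}).
\item For $k\ge4$, positivity of all lower Lyapunov exponents does not give an acip, even when $\varphi=0$ (Theorem~\ref{thm:counter}). For a related phenomenon in smooth dynamics, see \cite{Non}.
\item In contrast with Keller's theorem, a non--atomic $2$--conformal measure of a quadratic polynomial can have an acip and zero exponent almost everywhere (Theorem~\ref{thm:siegel}).
\end{itemize}
We do not decide whether positive exponents suffice for $k=2,3$, for volume, or for measures carried by the small Julia set. Nor do we know whether the third phenomenon occurs for $\delta<2$.

The scheme of the proof comes from \cite{K2,BT}: there are too few orbits which rarely reach large scale for them to carry any mass. That the relevant entropy in higher dimensions is that of hypersurfaces is an idea of Buzzi \cite{Bu}, and our count of inverse branches descends from those of Briend--Duval \cite{BD} and Dinh--Sibony \cite{DS}. In place of the Koebe Lemma, we cut inverse branches along a fine net of algebraic hypersurfaces. Degree estimates show that few branches are cut, and Landau's theorem gives both contraction and bounded distortion for the others.

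Section~\ref{sec:scale} defines liftability without reference to a partition. Section~\ref{sec:lift} derives its consequences for conformal measures, and Section~\ref{sec:lyap} relates it to exponents and entropy. The main theorem is proved in Section~\ref{sec:main}, and the examples are in Section~\ref{sec:ex}. The counting argument is in the appendix.

\section{Reaching large scale}\label{sec:scale}

Let $f:\Pr^k\to\Pr^k$ be holomorphic of algebraic degree $d\ge2$, where $k\ge1$. Distances, norms and the modulus $|\Jac f|$ of the complex Jacobian refer to the Fubini--Study metric. Let $\Crit$ be the critical set. Let $\J$ be the support of the measure of maximal entropy, called the small Julia set. It is totally invariant, and for $k=1$ it is the usual Julia set. Put
\[
h_0=(k-1)\log d .
\]
We use the following known facts.
\begin{itemize}
\item[(F1)] If $y\notin\bigcup_{n\ge1}f^n(\Crit)$, then the sets $f^{-n}(y)$ equidistribute to the measure of maximal entropy \cite{BD,DS}.
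\item[(F2)] An ergodic invariant probability measure of entropy greater than $h_0$ is carried by $\J$ \cite{Di}, and all its Lyapunov exponents are positive (\cite{dT} and \cite[Theorem C]{Du}).
\item[(F3)] Let $\nu$ be ergodic, with smallest exponent $\chi>0$. For almost every backward orbit $(x_{-j})_{j\ge0}$ in the natural extension of $\nu$, there are $r,C>0$ such that the inverse branches $g_j$ of $f^j$ with $g_j(x_0)=x_{-j}$ exist on $B(x_0,r)$ and satisfy $\|Dg_j\|\le Ce^{-j\chi/2}$ (\cite{BDM}; see \cite[Theorem 2.1]{BH}).
\end{itemize}

Fix $\delta>0$ and a H\"older function $\varphi:\Pr^k\to\mathbb R$, and write
\[
W=e^\varphi|\Jac f|^\delta,\qquad W_n=\prod_{j=0}^{n-1}W\circ f^j,\qquad \oh(x)=\limsup_{n\to\infty}\frac1n\log W_n(x).
\]

\begin{definition}
A Borel probability measure $m$ on $\Pr^k$ is \emph{conformal} (with Jacobian $W$) if $m(f(A))=\int_AW\,dm$ for each Borel set $A$ on which $f$ is injective. If $\varphi=0$, it is \emph{$\delta$--conformal}.
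\end{definition}

We do not require that $m(\J)=1$, so normalised volume is $2$--conformal. For Borel functions $\psi\ge0$, conformality gives
\begin{equation}\label{eq:change}
\int\psi\,W_n\,dm=\int\sum_{x\in f^{-n}(y)}\psi(x)\,dm(y).
\end{equation}
Hence images of null sets are null, and $m(f^n(\Crit))=0$ for $n\ge1$. If $m(\Crit)=0$, then preimages of null sets are null as well. By (F1), each open set $U$ meeting $\J$ satisfies
\begin{equation}\label{eq:full}
m\Big(\bigcup_{n\ge0}f^n(U)\Big)=1,\qquad\text{and therefore}\quad m(U)>0 .
\end{equation}
We call a Borel set $A$ \emph{invariant} if $A\vartriangle f^{-1}(A)\subset\Crit$. Since $W$ vanishes on $\Crit$, the normalised restriction of $m$ to an invariant set of positive measure is conformal.

\begin{definition}
Let $R\ge1$. A point $x$ \emph{reaches large scale at time $n$}, written $x\in G_n(R)$, if $f^n$ has a holomorphic inverse branch $g$ on $B=B(f^n(x),1/R)$ with $g(f^n(x))=x$, and the maps $g_j=f^{n-j}\circ g$ satisfy
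\[
\sup_B\|Dg_j\|\le Re^{-j/R},\qquad \sup_B|\Jac g_j|\le R\inf_B|\Jac g_j|\qquad(0\le j\le n).
\]
A probability measure $\nu$ is \emph{liftable} if, for some $R$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j=1}^{n}\nu(G_j(R))>0 .
\]
\end{definition}

The sets $G_n(R)$ take the place of the lowest $R$ levels of the Markov extension, as suggested by \cite[Lemma 9]{BT}; see also Remark~\ref{rem:same}. They are closed, by the Arzel\`a--Ascoli Theorem. Put
\[
a_n^R(x)=\#\{1\le j\le n: x\in G_j(R)\}.
\]
With $x$, $g$ and $B$ as in the definition, we have the following properties.
\begin{itemize}
\item[(G1)] $f^i(x)\in G_{n-i}(R)$ for $0\le i\le n$.
\item[(G2)] $g(B(f^n(x),\frac1{2R}))\subset G_n(2R)$.
\item[(G3)] There is $K=K(R)$ such that, for every conformal $m$ and Borel $A\subset B$,
\[
K^{-1}m(A)\le W_n(x)\,m(g(A))\le K\,m(A).
\]
\end{itemize}
For (G3), note that $g_j(B)$ has diameter at most $2e^{-j/R}$ and that $\varphi$ is H\"older, so $W_n\circ g$ has bounded distortion. Recall also that distinct inverse branches of $f^n$ on a ball have disjoint images.

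\section{Lifting measures}\label{sec:lift}

A positive upper frequency of large scale times along individual orbits does not formally imply liftability, since Fatou's Lemma points the wrong way. For conformal measures, the next lemma overcomes this.

\begin{lemma}\label{lem:renewal}
Suppose that $m$ is conformal and not liftable. For all $R\ge1$ and $\theta>0$ there is $\beta>0$ such that $m\{a_n^R\ge\theta n\}\le e^{-\beta n}$ for large $n$.
\end{lemma}

\begin{proof}
Write $G_n=G_n(R)$ and
\[
u_n=\sup_{y\in\supp m}\ \sum_{x\in G_n\cap f^{-n}(y)}W_n(x)^{-1}.
\]
By compactness, $b=\inf_{y\in\supp m}m(B(y,\frac1{2R}))$ is positive. Properties (G2) and (G3) give $u_n\le Kb^{-1}m(G_n(2R))$. So the Ces\`aro means of $(u_n)$ tend to $0$, and $U(\beta)=\sum_{n\ge1}u_ne^{-\beta n}$ satisfies $\beta U(\beta)\to0$ as $\beta\to0$. Fix $0<\beta<\theta/2$ with $2e^2\beta U(\beta)\le\theta$.

By \eqref{eq:change}, $m(G_n\cap f^{-n}(A))\le u_nm(A)$ for every Borel set $A$. Together with (G1), this gives
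\[
m(G_{n_1}\cap\dots\cap G_{n_s})\le\prod_{i=1}^su_{n_i-n_{i-1}}\qquad(0=n_0<n_1<\dots<n_s).
\]
Take $s=\lceil\beta n\rceil$, which is at most $2\beta n$ for large $n$. Summing over all sequences with $n_s\le n$, we get
\[
\int\binom{a_n^R}{s}\,dm\le e^{\beta n}U(\beta)^s\le(eU(\beta))^s .
\]
Where $a_n^R\ge\theta n$, the integrand is at least $(a_n^R/s)^s\ge(\theta/2\beta)^s$. That set therefore has measure at most $e^{-s}$.
\end{proof}

Part (b) of the next lemma follows the construction in \cite{ABV}.

\begin{lemma}\label{lem:ball}
Let $m$ be conformal and liftable. There is a ball $B$, centred in $\supp m$, such that:
\begin{itemize}
\item[(a)] no conformal measure $m'$ with $m'(B)>0$ is singular with respect to $m$;
\item[(b)] if $m(\Crit)=0$, there is an invariant probability measure $\mu$ with $m|_B\ll\mu\ll m$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $R$ from the definition of liftability, and cover $\supp m$ by finitely many balls of radius $\frac1{2R}$ centred in $\supp m$. By \eqref{eq:change}, $f^n(x)\in\supp m$ for almost every $x\in G_n(R)$. For a ball $B$ of the cover, let $\mathcal G_n$ consist of the restrictions to $B$ of the branches attached to the points of $G_n(R)\cap f^{-n}(B)$. Let $U_n=\bigcup_{g\in\mathcal G_n}g(B)$. We can choose $B$, $c>0$ and $N_p\to\infty$ such that $\sum_{n=1}^{N_p}m(U_n)\ge cN_p$.

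(a) By (G3), $m(g(B))\le K'm'(g(B))$ for $g\in\mathcal G_n$, where $K'=K^2/m'(B)$. These sets are disjoint, and their diameters tend uniformly to $0$ as $n\to\infty$. So for continuous $\psi\ge0$,
\[
\int_{U_n}\psi\,dm\le K'\int\psi\,dm'+o(1).
\]
Any weak limit point of $N_p^{-1}\sum_{n=1}^{N_p}m|_{U_n}$ thus has mass at least $c$, and is dominated both by $m$ and by $K'm'$.

(b) For $A\subset B$, property (G3) gives $m(f^{-n}(A))\ge K^{-2}m(U_n)m(A)$. A weak limit point $\mu'$ of $N_p^{-1}\sum_{n=1}^{N_p}f^n_*m$ is therefore invariant and dominates $cK^{-2}m|_B$. Its absolutely continuous part $\mu''$ with respect to $m$ dominates this measure too. Since $m(\Crit)=0$, we have $f_*\mu''\ll m$. Also $f_*\mu''\le\mu'$, so $f_*\mu''\le\mu''$. The masses agree, so $\mu''$ is invariant, and we normalise it.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $m$ be a liftable conformal measure carried by $\J$. Then $m$ is equivalent to an ergodic invariant probability measure, and it is the only conformal measure on $\Pr^k$ with Jacobian $W$.
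\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ball}(a) and \eqref{eq:full}, a liftable conformal measure on $\J$ is not singular with respect to any conformal measure. Suppose that $A$ is invariant and $0<m(A)<1$. The normalised restrictions of $m$ to $A$ and to its complement are conformal and mutually singular, and one of them is liftable. This is impossible, so invariant sets have measure $0$ or $1$.

The set $Z=\bigcup_{i\ge0}f^{-i}(\Crit)$ is invariant. As $G_n(R)$ misses $f^{-i}(\Crit)$ for $i<n$, we have $m(Z\cap G_n(R))\to0$. Liftability then forces $m(Z)=0$. Take $B$ and $\mu$ from Lemma~\ref{lem:ball}(b). The measure $\mu$ is ergodic, because $\mu\ll m$. If $\mu(A)=0$, then $m(B\cap f^{-n}(A))=0$ for all $n$, so $m(A\cap f^n(B))=0$ for all $n$. Now \eqref{eq:full} gives $m(A)=0$.

Let $m'$ be any conformal measure. It is carried by $\J$, since otherwise its restriction to $\Pr^k\sm\J$ would be singular with respect to $m$. The above therefore applies to $m''=(m+m')/2$. As $m$ and $m''$ have the same Jacobian, the density $\psi=dm/dm''$ satisfies $\psi\circ f=\psi$ almost everywhere. So $\psi$ is constant, and $m'=m$.
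\end{proof}

\section{Liftability, Lyapunov exponents and entropy}\label{sec:lyap}

Part (a) below is the counterpart of the results of \cite{BT} on invariant measures. It is a routine consequence of Pesin theory.

\begin{proposition}\label{prop:lyap}
Let $\nu$ be an ergodic invariant probability measure.
\begin{itemize}
\item[(a)] The measure $\nu$ is liftable if and only if all its Lyapunov exponents are positive.
\item[(b)] If $\nu$ is liftable and carried by $\J$, and a conformal measure $m$ exists, then $h_\nu(f)\le\int\log W\,d\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) If $\nu$ is liftable, there are $R$ and $c>0$ with $\nu(G_n(R))\ge2c$ for infinitely many $n$. On a set of positive measure we then have $\|(Df^n)^{-1}\|\le Re^{-n/R}$ infinitely often. Since $\log|\Jac f|$ is bounded above, Birkhoff's Theorem shows that it is integrable. Oseledets' Theorem now shows that all exponents are at least $1/R$.

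Conversely, suppose that the smallest exponent $\chi$ is positive. Then $\log|\Jac f|$ is integrable, so almost every backward orbit satisfies $|\Jac f(x_{-j})|\ge e^{-j\chi/4}$ for large $j$. The function $|\Jac f|$ is Lipschitz. After decreasing $r$ in (F3), the oscillations of the functions $\log|\Jac f|\circ g_j$ therefore have a finite sum. So for some $R$, the backward orbits with $x_{-n}\in G_n(R)$ for all $n$ form a set of positive measure. This gives $\inf_n\nu(G_n(R))>0$.

(b) Let $H>\int\log W\,d\nu$. For infinitely many $n$, the set
\[
E_n=\J\cap G_n(R)\cap\{W_n\le e^{nH}\}
\]
has $\nu$--measure at least $c$. Fix $0<s<1$. By \eqref{eq:full} and compactness, all balls of radius $s/R$ centred in $\J$ have $m$--measure at least some $b>0$. For $x\in E_n$, the $(n,s)$--Bowen ball about $x$ contains $g(B(f^n(x),s/R))$, so its $m$--measure is at least $bK^{-1}e^{-nH}$. A maximal $(n,2s)$--separated subset of $E_n$ thus has at most $Kb^{-1}e^{nH}$ points, and the $(n,3s)$--Bowen balls about these points cover $E_n$.

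Katok's formula \cite{Ka} states that $h_\nu(f)=\lim_{s\to0}\liminf_n\frac1n\log N(n,s)$, where $N(n,s)$ is the least number of $(n,s)$--Bowen balls covering a set of $\nu$--measure at least $c$. Hence $h_\nu(f)\le H$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $m$ be conformal, and let $\mu\ll m$ be an invariant probability measure with ergodic components $\mu_x$. Then $\oh(x)\le h_{\mu_x}(f)$ for $\mu$--a.e.\ $x$.
\end{lemma}

\begin{proof}
As $f$ is at most $d^k$--to--one, there is a finite Borel partition on whose elements it is injective. Let $Z_n[x]$ be the $n$--cylinder containing $x$. The map $f^n$ is injective on each $n$--cylinder. So for $b<b'$,
\[
m\{x:\mu(Z_n[x])\ge e^{-nb},\ W_n(x)\ge e^{nb'}\}\le e^{nb}e^{-nb'} .
\]
By the Shannon--McMillan--Breiman Theorem, $-\frac1n\log\mu(Z_n[x])$ converges $\mu$--a.e.\ to a limit which is at most $h_{\mu_x}(f)$. Now apply the Borel--Cantelli Lemma for all rational $b<b'$.
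\end{proof}

\section{Conformal measure}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be a holomorphic endomorphism of $\Pr^k$ of degree $d\ge2$. Let $m$ be conformal with Jacobian $W=e^\varphi|\Jac f|^\delta$, where $\varphi$ is H\"older and $\delta>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\oh(x)>(k-1)\log d$ on a set of positive $m$--measure.
\item[(b)] There is an invariant probability measure $\mu\ll m$ with $h_\mu(f)>(k-1)\log d$.
\end{itemize}
If they hold, then $m$ is liftable, is carried by $\J$, and is the only conformal measure with Jacobian $W$. Moreover, $\mu$ is ergodic and equivalent to $m$, all its Lyapunov exponents are positive, and
\[
\lim_{n\to\infty}\frac1n\log W_n(x)=\int\log W\,d\mu=h_\mu(f)\qquad\text{for $m$--a.e.\ }x.
\]
\end{theorem}

The proof rests on the following estimate, which is proved in the appendix.

\begin{lemma}\label{lem:count}
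For every $\eps>0$ there are $R\ge1$ and $\theta>0$ such that, for all large $n$ and all $y\in\Pr^k$,
\[
\#\{x\in f^{-n}(y):W_n(x)\ge1,\ a_n^R(x)<\theta n\}\le e^{n(h_0+\eps)}.
\]
\end{lemma}

\begin{proposition}\label{prop:decay}
If $m$ is conformal and not liftable, then $m\{W_n\ge e^{nh}\}$ decays exponentially for each $h>h_0$. In particular, $\oh\le h_0$ almost everywhere.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:count} with $\eps=(h-h_0)/2$. By \eqref{eq:change}, the set where $W_n\ge e^{nh}$ and $a_n^R<\theta n$ has measure at most $e^{-\eps n}$. Lemma~\ref{lem:renewal} deals with the set where $a_n^R\ge\theta n$. The last assertion follows from the Borel--Cantelli Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:count}]
Assume (a). The set $A=\{\oh>h_0\}$ is invariant and disjoint from $\Crit$. By Proposition~\ref{prop:decay}, every conformal measure which charges $A$ is liftable.

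Suppose that $m(A\sm\J)>0$. Applying Lemma~\ref{lem:ball}(b) to the restriction of $m$ to $A\sm\J$, we obtain an acip carried by this set. By Lemma~\ref{lem:lower}, almost all its ergodic components have entropy greater than $h_0$. They give no mass to $\J$, which contradicts (F2).

Hence $m(A\cap\J)>0$, and the normalised restriction of $m$ to $A\cap\J$ satisfies the hypotheses of Proposition~\ref{prop:equiv}. By uniqueness it equals $m$. Let $\mu$ be the ergodic invariant probability measure equivalent to $m$; it is the only acip. Being equivalent to a liftable measure, $\mu$ is liftable, so its exponents are positive by Proposition~\ref{prop:lyap}(a). Birkhoff's Theorem, Proposition~\ref{prop:lyap}(b) and Lemma~\ref{lem:lower} give the displayed formula. Thus (b) and all the further assertions hold.

Assume (b). For $x$ in a set of positive $\mu$--measure, the component $\mu_x$ has entropy greater than $h_0$. By (F2), Proposition~\ref{prop:lyap} and Birkhoff's Theorem, almost every such $x$ satisfies $\oh(x)=\int\log W\,d\mu_x>h_0$. As $\mu\ll m$, this gives (a).
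\end{proof}

\begin{corollary}\label{cor:rational}
Let $f$ be any rational map of degree at least $2$, and let $m$ be a $\delta$--conformal measure on its Julia set, with $\delta>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $\limsup_n\frac1n\log|Df^n(z)|>0$ on a set of positive $m$--measure.
\item[(b)] For some $\lambda>0$, $\limsup_n\frac1n\log m\{|Df^n|\ge e^{\lambda n}\}=0$.
\item[(c)] The measure $m$ is liftable.
\item[(d)] There is an acip $\mu$ of positive entropy.
\end{itemize}
In this case $\mu$ is ergodic and equivalent to $m$, and the Lyapunov exponent exists and equals $h_\mu(f)/\delta$ at $m$--almost every point.
\end{corollary}

\begin{proof}
The Borel--Cantelli Lemma gives (a)$\Rightarrow$(b), and Proposition~\ref{prop:decay} gives (b)$\Rightarrow$(c). Propositions~\ref{prop:equiv} and~\ref{prop:lyap}(a) give (c)$\Rightarrow$(a). The rest is Theorem~\ref{thm:main} with $k=1$.
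\end{proof}

\begin{remark}\label{rem:same}
For the conformal measures considered in \cite[Theorem 4]{BT}, our notion of liftability agrees with theirs, since each is equivalent to positivity of the lower exponent on a set of positive measure. For any rational map, the main theorem of \cite{Do} applies to the acip of Corollary~\ref{cor:rational}. Its density is therefore bounded away from zero, its Hausdorff dimension is $\delta$, and it is generated by an expanding induced Markov map with integrable return time.
\end{remark}

Applying Theorem~\ref{thm:main} to volume gives the following.

\begin{corollary}\label{cor:volume}
Suppose that $\limsup_n\frac1n\log|\Jac f^n|^2>(k-1)\log d$ on a set of positive volume. Then $\J=\Pr^k$, and $f$ preserves an ergodic probability measure which is equivalent to volume and has only positive exponents.
\end{corollary}

\section{Examples}\label{sec:ex}

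\subsection*{The threshold}

\begin{proposition}\label{prop:sharp}
Let $k,d\ge2$ and $\eps>0$. There are an endomorphism of $\Pr^k$ of degree $d$ and an invariant set $A$ of positive volume such that $\frac1n\log|\Jac f^n|^2\to h_0-\eps$ on $A$, while the restriction of volume to $A$ has no acip.
\end{proposition}

\begin{proof}
Let $L$ be a Latt\`es map of $\Pr^{k-1}$ of degree $d$, for instance a symmetric power of a Latt\`es map of $\Pr^1$. Its measure of maximal entropy $\nu$ is ergodic and equivalent to volume, and $\int\log|\Jac L|^2\,d\nu=h_0$. Writing $L$ also for a homogeneous lift, put
\[
f[z:w]=[L(z):w^d+cz_0^{d-1}w].
\]
Normalise $|z|=1$, and let $\tau=|w|$ and $a(z)=|cz_0^{d-1}|/|L(z)|$. For small $\tau$,
\[
\tau\circ f=\tau\,(a(z)+O(\tau)),\qquad|\Jac f|=|\Jac L(z)|\,(a(z)+O(\tau)).
\]
The function $\log a$ is $\nu$--integrable, so we can choose $c$ with $\int\log a\,d\nu=-\eps/2$. For almost every $z$, the numbers $a_n=a(L^n[z])$ and $b_n=a_0\cdots a_{n-1}$ satisfy $b_n=e^{-\eps n/2+o(n)}$. Hence $\sum b_n/a_n<\infty$.

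If $\tau$ is small enough, depending on $z$, induction gives $\tau\circ f^n\le2\tau b_n$ for all $n$. Then $\frac1n\log|\Jac f^n|^2\to h_0-\eps$. So the set $A$ of points which have this limit and whose orbits tend to $\{w=0\}$ has positive volume. By Poincar\'e recurrence, it carries no acip.
\end{proof}

\subsection*{Positive exponents without an acip}

\begin{theorem}\label{thm:counter}
For each $k\ge4$ there are an endomorphism $f$ of $\Pr^k$, a number $\delta\in(1,2)$ and a non--atomic $\delta$--conformal measure $m$, with support disjoint from the Fatou set, such that
\[
\liminf_{n\to\infty}\frac1n\log\|(Df^n(x))^{-1}\|^{-1}>0\qquad\text{for $m$--a.e.\ }x,
\]
but $m$ has no acip and is not liftable.
\end{theorem}

The example is built around an orbit which makes longer and longer passages near a saddle in $\C^3$. Between passages the three directions are permuted, so each is expanded twice for every time it is contracted. The local analysis uses a standard normal form and rescaling from homoclinic theory \cite{GST}. Realising a local model by shears is also a known technique; compare \cite{Bz,Fo}.

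\begin{proof}
\emph{Step 1: the model.} Write points of $\C^3$ as $w=(x,s,u)=(X,u)$, and use the maximum norm. Put
\[
A(X,u)=(2X,u/2),\qquad\mathcal K=\{|w|\le\tfrac32\},\qquad q=(0,0,1).
\]
For small $\xi\in\C^9$, and with $t=u-1$, let
\begin{align*}
U_\xi(w)=\Big(&u+\xi_1,\quad 1+\xi_2+\xi_3t+\frac{x}{8+4\xi_4},\\
&(2+\xi_4)s+\xi_5+\xi_6t+\xi_7t^2+\xi_8x+\xi_9xt\Big).
\end{align*}
This map has determinant $1/4$, and $U_0(q)=(1,1,0)$. We choose a small $r_0\le1/20$, then a large integer $n_0$, and then a small $\eta>0$. Let
\[
V=\{|x|\le\tfrac34\,2^{-n_0},\ |s|\le r_0,\ |u-1|\le r_0\}.
\]
A continuous family of polynomial maps $(F_\xi)_{|\xi|\le r_0}$ is \emph{admissible} if:
\begin{itemize}
\item $F_\xi(0)=0$ and $DF_\xi(0)=A$;
\item $|F_\xi-A|<\eta$ on $\mathcal K$;
\item $F_\xi$ has an inverse branch on $V$, continuous in $\xi$, within $\eta$ of $A\circ U_\xi$.
\end{itemize}

\emph{Step 2: each admissible family contains a map with an expanding orbit.} Let $F=F_\xi$. Straighten the local stable and unstable manifolds of $0$, and linearise $F$ on each by Koenigs' limit. Then make the normal derivative constant along each of them. This is done by changes $X\mapsto M_1(u)X$ and $u\mapsto M_2(X)u$, where $M_1$ and $M_2$ are convergent infinite products of the normalised normal derivatives. All these changes depend continuously on $F$, and are $O(\eta)$--close to the identity on $\{|w|\le7/5\}$. In the new coordinates,
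\[
F(X,u)=\big(2X+O(|X|^2|u|),\ u/2+O(|X||u|^2)\big).
\]
Put $o=(1,1,1)$, $I_n(X,u)=(2^{-n}X,u)$ and $E_n(X,u)=(X,2^{-n}u)$. If $|\zeta-o|\le1/10$, induction shows that $|X||u|=O(2^{-n})$ along the first $n$ iterates of $I_n(\zeta)$. On this set we therefore have
\[
T_n:=E_n^{-1}\circ F^n\circ I_n=\mathrm{id}+O(n2^{-n}).
\]

Let $U=(U^1,U^2,U^3)$ be the branch of $F^{-2}$ close to $U_\xi$, written in the new coordinates. Let $e(\xi)\in\C^9$ be the value at $q$ of
\begin{align*}
\big(&U^1-1,\ U^2-1,\ \partial_uU^2,\ \partial_sU^3-2,\\
&U^3,\ \partial_uU^3,\ \tfrac12\partial_u^2U^3,\ \partial_xU^3,\ \partial_u(\partial_x+\partial_s)U^3\big).
\end{align*}
For $U_\xi$ itself this vector equals $\xi$. So $\xi\mapsto\xi-e(\xi)$ is continuous, and tends uniformly to $0$ with $\eta$. Brouwer's Theorem gives a small $\xi$ with $e(\xi)=0$. Fix this $\xi$ and $F=F_\xi$. As $\eta$ is chosen after $n_0$, Cauchy's estimates make the implied constants in \eqref{eq:return} below independent of $n_0$.

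Let $B_n=\{|\zeta-o|\le2^{-2n/3}\}$, and for $n\ge n_0$ put
\[
\Psi_n=T_n^{-1}\circ E_n^{-1}\circ U\circ I_{n+1},\qquad\text{so that}\quad F^{n+2}\circ I_n\circ\Psi_n=I_{n+1}.
\]
Suppose that $|\zeta-o|\le2\cdot2^{-2(n+1)/3}$. Since $e(\xi)=0$, we have $2^nU^3(0,0,u)=O(2^n|u-1|^3)=O(2^{-n})$. Taylor's formula then gives
\begin{equation}\label{eq:return}
\Psi_n(\zeta)=o+N(\zeta-o)+O(n2^{-n}),\qquad N(x,s,u)=(\kappa u,0,s),
\end{equation}
where $\kappa=\partial_uU^1(q)$ is close to $1$. Hence $\Psi_n(B_{n+1})\subset B_n$, and $D\Psi_n=N+O(n2^{-n/3})$ on $B_{n+1}$. As $N^3=0$,
\begin{equation}\label{eq:nil}
\|D(\Psi_n\circ\Psi_{n+1}\circ\Psi_{n+2})\|=O(n2^{-n/3})\quad\text{on }B_{n+3}.
\end{equation}

By compactness there are $\zeta_n\in B_n$ with $\Psi_n(\zeta_{n+1})=\zeta_n$. Let $v$ be the point whose new coordinates are $I_{n_0}(\zeta_{n_0})$. Its orbit is infinite, and reaches $I_n(\zeta_n)$ at a time $t_n=n^2/2+O(n)$. By \eqref{eq:nil},
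\[
\|(DF^{t_n}(v))^{-1}\|\le2^{-n^2/18+O(n\log n)}.
\]
The times between $t_n$ and $t_{n+1}$ contribute a factor $e^{O(n)}$. Therefore
\begin{equation}\label{eq:expand}
\liminf_{n\to\infty}\frac1n\log\|(DF^n(v))^{-1}\|^{-1}\ge\frac{\log2}9 .
\end{equation}
Also $|\det DF|\le3$ along this orbit.

\emph{Step 3: an admissible family of automorphisms.} By a \emph{shear} we mean a map which adds to one coordinate a polynomial in the other two. The map $S_\xi=A^{-1}\circ U_\xi^{-1}\circ A^{-1}$ has determinant $1$ and is triangular up to a permutation. Moreover, $S_0$ sends $p=(2,2,0)$ to $(0,0,2)$. So $S_\xi$ is a composition of shears which depend continuously on $\xi$ and fix $p$ when $\xi=0$, followed by the translations $u\mapsto u+2$, $x\mapsto x-2$ and $s\mapsto s-2$, in this order. Choose $\rho\ge10$ so that $A^{-1}(V)$, and its successive preimages under these factors, lie in $\{|w|<\rho/4\}$.

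By Runge's Theorem there are polynomials $\pi$ and $\pi_*$ in one variable, with a double zero at $0$, which have the following properties to any prescribed accuracy.
\begin{itemize}
\item Both are close to $0$ on $\{|t|\le1.6\}$.
\item $\pi$ is close to $1$ on $\{|t-2|\le0.2\}$.
\item $\pi_*$ is close to $1$ on $\{|t-2|\le\frac25\,2^{-n_0}\}$, and close to $1000\rho$ on $\{|t-2-2^{-n_0-1}|\le2^{-n_0-4}\}$.
\end{itemize}
In each shear of the first group, multiply the added polynomial by $\pi(x)$ or $\pi(s)$, using a coordinate which that shear does not move. Replace the translations by
\[
u\mapsto u+2\pi_*(x),\qquad x\mapsto x-2\pi(u),\qquad s\mapsto s-2\pi(u).
\]
The new shears are tangent to the identity at $0$ and close to it on $\mathcal K$. For small $r_0$, they are close to the old ones along the preimages of $A^{-1}(V)$. Their composition, followed by $A$, is thus admissible.

Each shear is a composition of three maps of the form
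\[
\sigma_i(w_1,w_2,w_3)=(w_2,w_3,w_1+P_i(w_2,w_3)),
\]
two of which have $P_i=0$. So our family has the form $A\circ\sigma_M\circ\dots\circ\sigma_1$.

\emph{Step 4: an admissible family of endomorphisms.} Let $(R_1,R_2,R_3)=(64\rho,16\rho,4\rho)$. For a large integer $D_0$ and a much larger integer $D$, put
\[
\gamma_l(t)=t+(t/R_l)^D,\qquad\tilde P_i=P_i+(w_2/\rho)^{D_0}+(w_3/\rho)^{D_0},
\]
\[
\tilde\sigma_i(w)=\big(\gamma_2(w_2),\ \gamma_3(w_3),\ \gamma_1(w_1)+\tilde P_i(w_2,w_3)\big).
\]
The map $\tilde\sigma_i$ extends holomorphically to $\Pr^3$ and has determinant $\prod_l\gamma_l'(w_l)$. On $\{|w|\le\rho/2\}$ it is as close to $\sigma_i$ as we wish. So the family $A\circ\tilde\sigma_M\circ\dots\circ\tilde\sigma_1$ is admissible, of degree $D^M$. Let $F$ and $v$ be given by Step 2.

Call $w_l$ \emph{outer} if $0.99R_l\le|w_l|\le1.01R_l$. We take $D_0$ so large that $|\tilde P_i|\ge1000\rho$ in each of two cases: when $w_2$ is outer and $|w_3|\le5\rho$, and when $|w_2|\le\rho$ and $w_3$ is outer.

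Consider the equation $\gamma_l(t)=y$ for large $D$, where $y$ lies in a fixed bounded set and $|y|\notin(R_l/2,3R_l/2)$. If $|y|\le R_l/2$, there is one solution close to $y$, at which $\gamma_l'$ is close to $1$. Every other solution is outer, and satisfies
\[
|\gamma_l'(t)|=|1+D(y-t)/t|\ge D/3 .
\]
For $1<\delta<2$, the sum of $|\gamma_l'|^{-\delta}$ over the outer solutions is therefore at most $9D^{1-\delta}$. Define
\[
\Omega=\{w: w_1\text{ is outer};\ w_2\text{ is outer or }|w_2|\le\rho;\ |w_3|\le5\rho\}.
\]
We solve $\tilde\sigma_i(w)=y$ first for $w_2$ and $w_3$, and then for $w_1$.
\begin{itemize}
\item Suppose that $y\in\Omega\cup A^{-1}(\Omega)$. Then $|y_1|\ge31\rho$, $|y_2|\notin(\rho,7\rho)$ and $|y_3|\le10\rho$. So $w_2$ is outer and $|w_3|\le5\rho$. Hence $|\tilde P_i|\ge1000\rho$, $w_1$ is outer, and $w\in\Omega$.
\item Suppose that $y=\tilde\sigma_i(w')$ with $|y|,|w'|\le\rho/2$, and that $w\ne w'$. If $(w_2,w_3)=(w_2',w_3')$, then $w_1$ is outer. Otherwise $w_2$ or $w_3$ is outer, so $|\tilde P_i|\ge1000\rho$ and again $w_1$ is outer. In both cases $w\in\Omega$.
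\item When we pull back $v$ itself, the second case applies until we reach the factor with $P_i=2\pi_*$. There $|\tilde P_i|\ge1000\rho$ for the non--outer solution $(w_2,w_3)$ as well, by the choice of $\pi_*$. So all solutions lie in $\Omega$.
\end{itemize}
Now let $y$ lie in $\Omega$ or on the forward orbit of $v$. We have shown that the points of $F^{-1}(y)$, apart from the predecessor of $y$ on that orbit if it has one, lie in $\Omega$ and are not critical. Each uses at least one outer solution. Summing over these points gives
\begin{equation}\label{eq:side}
\sum_w|\det DF(w)|^{-\delta}\le CD^{1-\delta},
\end{equation}
with $C$ independent of $D$.

\emph{Step 5: the measure.} Let $g_0(z)=z^2+c$ with $c\ne0$ small. This map is hyperbolic, and its Julia set has dimension $\delta_0\in(1,2)$ \cite{Ru}. The pressure $P(\delta)$ of $-\delta\log|g_0'|$ is continuous, strictly decreasing, and zero at $\delta_0$. For each $\delta$, the Julia set carries a non--atomic probability measure $\nu$ with Jacobian $e^{P(\delta)}|g_0'|^\delta$; see \cite{PU}. Fix $\delta\in(1,\delta_0)$ with
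\[
(k-3)MP(\delta)<(\delta-1)\log2 .
\]
Take $D=2^L$, $g=g_0^{LM}$ and $\Lambda=e^{(k-3)LMP(\delta)}$. For large $L$ we have both $3^\delta\le\Lambda/2$ and $\Lambda CD^{1-\delta}\le1/2$.

The grand orbit of $v$ is bounded, and contains no periodic or critical point. Give its points masses by the rule
\[
m_0\{F(w)\}=\Lambda^{-1}|\det DF(w)|^\delta\,m_0\{w\}.
\]
Along the forward orbit of $v$ the masses decrease geometrically. By \eqref{eq:side}, the preimages branching off at a point $y$ of this orbit, together with all their iterated preimages, have total mass at most $m_0\{y\}$. So $m_0$ is finite.

The map $f=F\times g\times\dots\times g$, with $k-3$ copies of $g$, extends to an endomorphism of $\Pr^k$ of degree $D^M$. The measure $m_0\times\nu^{k-3}$ has Jacobian $|\det Df|^\delta$. Multiplying it by $(1+\|z\|^2)^{-\delta(k+1)/2}$, with the Euclidean norm, and normalising, we obtain a non--atomic $\delta$--conformal measure $m$ with $m(\Crit)=0$.

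The exponents are positive by \eqref{eq:expand} and the hyperbolicity of $g$. The latter also shows that $\supp m$ misses the Fatou set. An acip would project to an $F$--invariant probability measure on a countable set without periodic points, which is impossible. By Lemma~\ref{lem:ball}(b), $m$ is not liftable.
\end{proof}

\subsection*{An acip with zero exponent}

\begin{theorem}\label{thm:siegel}
There is a quadratic polynomial which has, for every $\delta\ge2$, a non--atomic $\delta$--conformal measure $m$ on its Julia set with the following properties: $m$ has an acip of zero entropy, and the Lyapunov exponent is zero $m$--almost everywhere.
\end{theorem}

\begin{proof}
Let $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$. When there is a Siegel disk $\Delta$, let $r(\alpha)$ be its conformal radius and let $\psi_\alpha:\{|z|<r(\alpha)\}\to\Delta$ be the linearising map with $\psi_\alpha'(0)=1$. We use two theorems.
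\begin{itemize}
\item Cheraghi \cite[Theorem C]{Ch} gives an $N$ such that $P_\alpha$ is injective on the closure $\Lambda$ of its postcritical orbit whenever all partial quotients of $\alpha$ are at least $N$. We only use such $\alpha$.
\item Buff and Ch\'eritat \cite{BC} show that $\Phi+\log r$ is continuous on the Brjuno numbers. Here $\Phi(\alpha)=\sum_{n\ge0}\alpha_0\cdots\alpha_{n-1}\log(1/\alpha_n)$, and $(\alpha_n)$ is the orbit of $\alpha$ under the Gauss map.
\end{itemize}

We first repeat the construction of smooth boundaries in \cite{ABC} within this class. Let $\alpha=[a_1,a_2,\dots]$ be of bounded type, with denominators $q_n$, and let $s>0$. The numbers
\[
\alpha^{(n)}=[a_1,\dots,a_n,\lceil e^{sq_n}\rceil,N,N,\dots]
\]
satisfy $\Phi(\alpha^{(n)})\to\Phi(\alpha)+s$. Hence $r(\alpha^{(n)})\to e^{-s}r(\alpha)$. By normality of univalent maps, $\psi_{\alpha^{(n)}}\to\psi_\alpha$ locally uniformly on the disk of that radius. Normality also shows that $r$ is upper semicontinuous.

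Fix $0<\rho<r(\alpha)$ and iterate this step. We make the radii decrease to $\rho$, and make the changes in $\psi$ summable and small in $C^1$ on $\{|z|\le\rho\}$. Keeping sufficiently many partial quotients at each step, upper semicontinuity ensures that the limit number has conformal radius $\rho$. For the limit polynomial $P$, the linearising map $\psi$ is thus a $C^1$ embedding of the closed disk. In particular, $\Gamma=\partial\Delta$ contains no critical point.

Let $\sigma$ be the non--trivial affine involution with $P\circ\sigma=P$. Put $\Delta'=\sigma(\Delta)$ and $\Gamma'=\sigma(\Gamma)$. We have $\Gamma\subset\Lambda\subset\J$, and $P$ is injective on $\Lambda$. Therefore $\overline{\Delta'}\cap\Lambda=\emptyset$. All inverse branches $g$ of all iterates $P^n$, $n\ge0$, are then defined on a fixed simply connected neighbourhood of $\overline{\Delta'}$. The sets $g(\Delta')$ are disjoint and lie in a bounded region, so the Koebe Lemma gives $\sum_g\sup_{\Gamma'}|g'|^2<\infty$. The same holds with any exponent $\delta\ge2$.

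Let $dt$ be arclength on $\{|z|=\rho\}$, and put
\[
m_0=\psi_*(|\psi'|^\delta dt),\qquad m=m_0+\sum_gg_*(|g'|^\delta\,\sigma_*m_0).
\]
This measure is finite and non--atomic. The curves $\Gamma$ and $g(\Gamma')$ are disjoint, and their union is totally invariant. The polynomial maps each of them bijectively onto one of them, with Jacobian $|P'|^\delta$. After multiplication by $(1+|z|^2)^{-\delta}$ and normalisation, $m$ is $\delta$--conformal. The normalisation of $\psi_*dt$ is an acip, isomorphic to a rotation. Almost every point lands on $\Gamma$, where $|(P^n)'|$ is bounded above and below.
\end{proof}

\begin{remark}
Take the product of this example with $k-1$ copies of $z\mapsto z^2$, each with arclength on the unit circle. This gives a conformal measure on $\J\subset\Pr^k$, with constant $\varphi$, for which $\oh=h_0$ almost everywhere. One exponent is zero, so it is not liftable, by Propositions~\ref{prop:equiv} and~\ref{prop:lyap}. Equality therefore cannot be allowed in Theorem~\ref{thm:main}(a).
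\end{remark}

\section*{Appendix}

Here we prove Lemma~\ref{lem:count}. The first lemma bounds the number of branches which meet a hypersurface. It is essential that the bound does not deteriorate as the ball gets smaller.

\begin{lemma}\label{lem:lelong}
There is $C_0=C_0(k)$ with the following property. Let $H$ be an algebraic hypersurface, and let $0<r'<r\le1/2$. The number of inverse branches $g$ of $f^j$ on $B(y,r)$ such that $g(B(y,r'))$ meets $H$ is at most
\[
C_0\Big(\frac r{r-r'}\Big)^{2k-2}d^{(k-1)j}\deg H .
\]
\end{lemma}

\begin{proof}
The effective divisor $S=(f^j)_*H$ has degree $d^{(k-1)j}\deg H$. By Lelong's monotonicity formula, its $(2k-2)$--dimensional volume in $B(y,r)$ is at most $Cr^{2k-2}\deg S$. The branches have disjoint images, so $S\ge\sum_gg^{-1}(H)$ on $B(y,r)$. By Lelong's inequality, each hypersurface $g^{-1}(H)$ which meets $B(y,r')$ has volume at least $c(r-r')^{2k-2}$. For $k=1$, read volume as the number of points.
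\end{proof}

The second lemma is our substitute for the Koebe Lemma.

\begin{lemma}\label{lem:net}
Let $\lambda>0$. There are algebraic hypersurfaces $H_j\supset f(\Crit)$, with $\deg H_j\le Cj^2e^{2\lambda j}$, which have the following property. For each $0<r<1/10$ there are $j_0$ and $C_r$ such that, if $j\ge j_0$ and $g$ is an inverse branch of $f^j$ on $B(y,2r)$ whose image misses $H_j$, then on $B(y,r)$
\[
\|Dg\|\le C_re^{-\lambda j},\qquad\|D(\log|\Jac f|\circ g)\|\le C_re^{-\lambda j}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the Jacobian determinant of a homogeneous lift of $f$, and let $q=\deg Q$. After a unitary change of coordinates, $z_0$ does not divide $Q$. Consider the non--constant rational functions $w_0=Q/z_0^q$ and $w_i=z_i/z_0$, $1\le i\le k$. Put
\[
\eps_j=2\pi/\lceil e^{\lambda j}\rceil,\qquad\Lambda_j=\{a\in\eps_j(\Z+\sqrt{-1}\,\Z):|\operatorname{Re}a|\le j^2\}.
\]
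Let $H_j$ be the union of $f(\Crit)$, the set $\{z_0\cdots z_kQ=0\}$, and the closures of the sets $\{w_i=e^a\}$ for $0\le i\le k$ and $a\in\Lambda_j$. There are $O(j^2e^{2\lambda j})$ values $e^a$, which gives the degree bound.

Let $g$ be as in the statement. The functions $\psi_i=\log(w_i\circ g)$ are holomorphic on $B(y,2r)$ and omit $\Lambda_j$. Landau's theorem gives a universal bound for $|\psi'(0)|$ when $\psi$ is holomorphic on the unit disk, omits $0$ and $1$, and has $|\psi(0)|\le2$. Apply it on complex lines, using two neighbouring points of $\Lambda_j$. For large $j$, we get
\begin{equation}\label{eq:landau}
\|D\psi_i(p)\|\le C\eps_j/r\qquad\text{if }p\in B(y,r)\text{ and }|\operatorname{Re}\psi_i(p)|\le j^2-1 .
\end{equation}

Let $L\ge2$ be a Lipschitz constant for $f$. Then $g(B(y,r))$ contains the ball of radius $s=rL^{-j}$ about $g(y)$. A fixed non--zero homogeneous polynomial $P$ satisfies $\sup|P(z)|/|z|^{\deg P}\ge cs^{\deg P}$ on every ball of radius $s$. Taking $P=z_0\cdots z_kQ$, we find a point of $B(y,r)$ at which every $|\operatorname{Re}\psi_i|$ is at most $C(j+\log(1/r))$. For large $j$ this is at most $j^2/2$.

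Along a geodesic in $B(y,r)$ starting at that point, $\psi_i$ varies by at most $2C\eps_j$ for as long as \eqref{eq:landau} applies. So for large $j$, \eqref{eq:landau} applies throughout $B(y,r)$.

Finally, the Fubini--Study metric is dominated by $\sum_{i\ge1}|dw_i/w_i|^2$, which gives the first estimate. The second follows because
\[
\log|\Jac f|-\log|w_0|+\frac q2\log\Big(1+\sum_{i\ge1}|w_i|^2\Big)
\]
extends smoothly to $\Pr^k$, and its last term is Lipschitz in the variables $\log w_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
\emph{Constants.} Let $l(t)=-t\log t-(1-t)\log(1-t)$. Choose $\lambda>0$ and $0<\theta<1/8$ with
\[
l(4\theta)+3k\theta\log d+3\lambda<\eps .
\]
Take $H_j$ from Lemma~\ref{lem:net}. Choose an integer $\ell\ge1/\theta$ such that
\begin{equation}\label{eq:ell}
C_0\,(3j(j+1))^{2k-2}\deg H_j\le e^{3\lambda j}\qquad(j\ge\ell).
\end{equation}
Let $M=\max(e,\sup W)$. Since $\delta>0$, there is $\eta>0$ such that $W\le M^{-\ell/\theta}$ within distance $\eta$ of $\Crit$.

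Lastly, choose $0<r<1/10$ with the following property. If $z,\dots,f^{\ell-1}(z)$ are all at distance at least $\eta$ from $\Crit$, then the branch of $f^{-\ell}$ sending $f^\ell(z)$ to $z$ exists on $B(f^\ell(z),3r)$. Put $r_j=(2+1/j)r$.

\emph{Three kinds of times.} Let $x\in f^{-n}(y)$ with $W_n(x)\ge1$, and write $x_i=f^i(x)$. By the choice of $\eta$, at most $\theta n/\ell$ of the points $x_0,\dots,x_{n-1}$ lie within distance $\eta$ of $\Crit$. Call a time $p\in\{1,\dots,n\}$ \emph{critical} if $p<\ell$, or if one of $x_{p-\ell},\dots,x_{p-1}$ is such a point. For $n\ge\ell/\theta$ there are at most $2\theta n$ critical times.

If $p$ is not critical, the branch $g_\ell$ sending $x_p$ to $x_{p-\ell}$ exists on $B(x_p,r_\ell)$. Suppose that $g_j$ has been defined on $B(x_p,r_j)$, where $\ell\le j\le p$. If $g_j(B(x_p,r_{j+1}))$ meets $H_j$, we stop and say that $p$ is \emph{cut at depth $j$}. Otherwise this image misses $f(\Crit)$. If $j<p$, we can then lift $g_j$ to a branch $g_{j+1}$ on $B(x_p,r_{j+1})$ which sends $x_p$ to $x_{p-j-1}$. If no cut occurs at any depth $j\le p$, we call $p$ \emph{free}.

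\emph{Free times are large scale times.} Let $p$ be free and put $j_1=\max(j_0,\ell)$. All the branches $g_j$ along the orbit, $0\le j\le p$, exist on $B(x_p,2r)$. Lemma~\ref{lem:net} applies to those with $j\ge j_1$.

Since $f$ has finite fibres, the components of the preimages of small balls under $f,\dots,f^{j_1}$ are uniformly small. So there is $r'<r$, independent of $x$ and $p$, such that $g_j(B(x_p,2r'))$ has diameter less than $1/10$ for $j\le j_1$. For these $j$, Cauchy's estimates bound $\|Dg_j\|$ uniformly on $B(x_p,r')$. Also $|\Jac g_j|\ge(\sup|\Jac f|)^{-j}$, so the distortion is uniformly bounded there. For $j>j_1$ we have
\[
\log|\Jac g_j|=\log|\Jac g_{j_1}|-\sum_{i=j_1+1}^j\log|\Jac f|\circ g_i ,
\]
and the oscillations of the summands decrease geometrically. Hence $x\in G_p(R)$, for some $R$ independent of $x$, $p$ and $n$.

\emph{Counting.} Suppose in addition that $a_n^R(x)<\theta n$. Then at most $3\theta n$ times are critical or free. Walk down from $n$ to $0$ as follows. If the current time $p$ is cut at depth $j$, jump to $p-j$. Otherwise step to $p-1$. There are at most $3\theta n$ single steps and at most $n/\ell\le\theta n$ jumps. A walk is determined by the set of times it visits, so there are at most $e^{nl(4\theta)}$ walks.

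Fix a walk, and construct $x$ backwards from $x_n=y$. At a single step there are at most $d^k$ choices. At a jump of length $j$ from $p$, the point $x_{p-j}$ is the image of $x_p$ under a branch $g$ on $B(x_p,r_j)$ such that $g(B(x_p,r_{j+1}))$ meets $H_j$. By Lemma~\ref{lem:lelong} and \eqref{eq:ell}, there are at most $e^{(3\lambda+h_0)j}$ choices. The total number of points $x$ is therefore at most
\[
e^{nl(4\theta)}\,d^{3k\theta n}\,e^{(3\lambda+h_0)n}\le e^{n(h_0+\eps)}.\qedhere
\]
\end{proof}

\end{document}
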